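\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{\bf A short proof of the attainability of a stationary
Navier-Stokes flow around a rotating rigid body}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}~A rigid body in a three-dimensional viscous
fluid is spun up from rest to a small constant angular velocity.
Takahashi proved that the flow tends to Galdi's stationary solution,
with rates in $L^r$ for $3<r\leq\infty$. We obtain his theorem in full
from one application of the contraction principle to the integral
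equation itself. The scale-critical term is handled by Meyer's
splitting of the time integral. Neither an endpoint estimate in Lorentz
spaces nor a local existence theory is needed.

\section{Introduction}

We study a viscous incompressible fluid outside a rigid body in $\R^3$.
Both are at rest at time $0$. The body is then set in rotation, and its
angular velocity is constant from time $1$ on. The starting problem
asks whether the flow approaches the stationary flow that belongs to
the final motion. If so, the latter is called attainable, a term going
back to Heywood \cite{He}. For a translating body the question was
posed by Finn \cite{Fi} and answered, for small velocity, by Galdi,
Heywood and Shibata \cite{GHS}. For a rotating body, attainability was
conjectured by Hishida \cite[Section 6]{Hi13} and proved by Takahashi
\cite{Ta}. Galdi and Hishida have since treated an oscillating body
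\cite{GH21} and the transition from a translation to a general rigid
motion \cite{GH25}.

To formulate the problem, let $D\subset\R^3$ be the exterior of the
body, with smooth boundary. The angular velocity is $\psi(t)\omega_0$,
where $\omega_0=(0,0,a)^\top$ and
\begin{equation}\label{psi}
\psi\in C^1(\R;\R),\qquad |\psi|\leq1,\qquad
\psi(t)=0\ \ (t\leq0),\qquad \psi(t)=1\ \ (t\geq1).
\end{equation}
In the frame of the body, the velocity $u$ and the pressure $p$ obey
\begin{equation}\label{NS}
\left\{
\begin{aligned}
&\partial_tu+u\cdot\nabla u=\Delta u+(\psi\omega_0\times x)\cdot\nabla u
-\psi\omega_0\times u-\nabla p,\qquad \dv u=0,\\
&u|_{\partial D}=\psi\omega_0\times x,\qquad
u\to0\ \ (|x|\to\infty),\qquad u|_{t=0}=0
\end{aligned}\right.
\end{equation}
in $D\times(0,\infty)$. The expected limit is the solution, found by
Galdi \cite{Ga} for small $|a|$, of
\begin{equation}\label{sta}
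\left\{
\begin{aligned}
&u_s\cdot\nabla u_s=\Delta u_s+(\omega_0\times x)\cdot\nabla u_s
-\omega_0\times u_s-\nabla p_s,\qquad \dv u_s=0,\\
&u_s|_{\partial D}=\omega_0\times x,\qquad u_s\to0\ \ (|x|\to\infty).
\end{aligned}\right.
\end{equation}
Our aim is a short proof of Takahashi's theorem
\cite[Theorem 2.1]{Ta}, with all of its regularity and decay
assertions.

The difficulty is that $u_s$ decays only at the scale-critical rate
$1/|x|$. Let $T(t,s)$ be the evolution operator of the linear part of
\eqref{NS}. When $v=u-\psi u_s$ is estimated in $L^q$ or in weak $L^q$
through Duhamel's formula, the term $\dv(v\otimes u_s)$ produces the
non-integrable kernel $(t-s)^{-1}$. The proof in \cite{Ta} has three
stages. A weak form of the equation is solved first, by the duality
method of Yamazaki \cite{Ya}. This rests on Hishida's endpoint estimate
of $\nabla T(t,s)^*$ in the Lorentz space $L^{3,1}$
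\cite[Theorem 2.2]{Hi20}. Next, the $L^\infty$ decay is deduced from
$L^1$-$L^r$ estimates, refining an argument of Koba \cite{Ko}. Lastly,
regular local solutions are constructed near every time and identified
with the weak one, as in Kozono and Yamazaki \cite{KY}. Galdi and
Hishida \cite{GH21,GH25} carry out the second stage with the operator
$T(t,s)P\dv$, and \cite{GH25} obtains continuity in $L^r$ directly.
They keep Yamazaki's method, and for the weak continuity of the
gradient in $L^r$ they refer to the third stage
\cite[Remark 3.3]{GH25}.

We replace the three stages by one contraction argument. We cut the
Duhamel integral at $t-s=\lambda$, and estimate the recent part in
$L^3$ and the remote part in $L^\infty$. Both integrals converge.
Varying $\lambda$ gives the decay in weak $L^q$ by Chebyshev's
inequality, while $\lambda=t$ gives a bound in $L^3$, so that no
endpoint estimate is called for. Smoothing over the last unit of time
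then passes the same decay rate on to the norm of $W^{1,2q}$. This
space is an algebra, so its norm can be included in the iteration at no
cost. The fixed point therefore comes with a gradient and with the
required $L^\infty$ decay.

The cutting device is due to Meyer \cite{Me}, who used it for the
bilinear estimate in $L^{3,\infty}(\R^3)$; see also Okabe and Tsutsui
\cite{OT}. Recovering the $L^3$ norm from a time-weighted norm with a
larger exponent is an idea of Kato \cite{Ka}. What we add is the
observation that, in the space chosen here, these devices yield the
whole theorem at once. Apart from standard facts on function spaces, we
quote only Galdi's stationary solution and Lebesgue space estimates of
$T(t,s)$, on both of which \cite{Ta} also relies.

Section 2 contains the notation and the statements, Section 3 the
linear tools, and Section 4 the proofs.

\section{Main theorems}

\subsection{Notation}

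All function spaces are taken over $D$, and scalar, vector and matrix
fields are not distinguished in the notation. We write $\|\cdot\|_r$
for the norm of $L^r$, $r'$ for the conjugate exponent and
$(\cdot,\cdot)$ for the integral pairing. For $1<r<\infty$, the weak
Lebesgue space $L^{r,\infty}$ is a Banach space under
\[
\|f\|_{r,\infty}=\sup_{0<|A|<\infty}|A|^{-1/r'}\int_A|f|\,dx .
\]
This norm is at most $\|f\|_r$ and is equivalent to
$\sup_{\ell>0}\ell\,|\{|f|>\ell\}|^{1/r}$. We put
$L^{\infty,\infty}=L^\infty$. H\"older's inequality holds for the weak
norms up to a constant. If $1<r_0<r<r_1\leq\infty$ and
$1/r=(1-\theta)/r_0+\theta/r_1$, then (see \cite{BL})
\begin{equation}\label{int}
L^{r,\infty}=(L^{r_0},L^{r_1})_{\theta,\infty},\qquad
\|f\|_r\leq C\|f\|_{r_0,\infty}^{1-\theta}\|f\|_{r_1,\infty}^{\theta}.
\end{equation}

Let $C^\infty_{0,\sigma}$ be the space of solenoidal test fields and
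$L^r_\sigma$ its closure in $L^r$, $1<r<\infty$. The Helmholtz
projection $P:L^r\to L^r_\sigma$ is bounded and independent of $r$, and
$P^*=P$ \cite{Mi,SS}. The space $L^{3,\infty}_\sigma=PL^{3,\infty}$ is
the dual of the solenoidal Lorentz space $L^{3/2,1}_\sigma$, in which
$C^\infty_{0,\sigma}$ is dense \cite{BM}. The symbols $C_w$ and
$C_{w^*}$ indicate weak and weak-$*$ continuity, and the prefix $B$
indicates boundedness. Finally, $(u\otimes w)_{ij}=u_iw_j$,
$(\nabla u)_{ij}=\partial_ju_i$ and
$(\dv F)_i=\sum_j\partial_jF_{ij}$.

\subsection{Main theorems}

We substitute $u=v+\psi u_s$ in \eqref{NS}. With the evolution operator
$T(t,s)$ of Proposition \ref{evo} below, the problem takes the form
\begin{equation}\label{IE}
v(t)=\int_0^tT(t,s)P\big[(Gv)(s)+H(s)\big]\,ds,
\end{equation}
where
\begin{align*}
Gv&=-v\cdot\nabla v-\psi\,v\cdot\nabla u_s-\psi\,u_s\cdot\nabla v,\\
H&=\psi(\psi-1)\big\{(\omega_0\times x)\cdot\nabla u_s
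-\omega_0\times u_s-u_s\cdot\nabla u_s\big\}-\psi'u_s .
\end{align*}
For solenoidal $v$ we have $Gv=-\dv Q(v)$ with
$Q(v)=v\otimes v+\psi(v\otimes u_s+u_s\otimes v)$. Note that
\begin{equation}\label{diff}
Q(v)-Q(w)=(v-w)\otimes(v+\psi u_s)+(w+\psi u_s)\otimes(v-w).
\end{equation}
The size of the data is measured by
\[
\eps=(1+\alpha)|a|,\qquad \alpha=\max_{t\in\R}|\psi'(t)|.
\]

\begin{thm}\label{main}
For each $q\in(3,\infty)$ there is $\delta(q)>0$ with the following
property. If $\psi$ satisfies \eqref{psi} and $\eps\leq\delta(q)$, then
\eqref{IE} has a solution $v$, the integral being a Bochner integral in
$L^{2q}_\sigma$, such that:
\begin{enumerate}
\item[(i)] $v\in BC_{w^*}((0,\infty);L^{3,\infty}_\sigma)$,
$\|v(t)\|_{3,\infty}\to0$ as $t\to0$, and
$\sup_{t>0}\|v(t)\|_{3,\infty}\leq C\eps$, where $C$ depends only on
$D$.
\item[(ii)] For every $r\in(3,\infty)$,
\[
v\in C((0,\infty);L^r_\sigma)\cap C_{w^*}((0,\infty);L^\infty),\qquad
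\nabla v\in C_w((0,\infty);L^r).
\]
\item[(iii)] For all $t>0$, with constants depending only on $q$, $r$
and $D$,
\begin{align*}
\|v(t)\|_r&\leq C\eps(1+t)^{-\frac12+\frac3{2r}}&&(3<r<q),\\
\|v(t)\|_{q,\infty}+\|v(t)\|_r&\leq C\eps(1+t)^{-\frac12+\frac3{2q}}
&&(q<r\leq\infty).
\end{align*}
\end{enumerate}
\end{thm}

\begin{rmk}
This is \cite[Theorem 2.1]{Ta}, which is stated for $q>6$ and with
(iii) as $t\to\infty$. The differences are inessential, and we claim
novelty only for the proof.
\end{rmk}

The same cutting device gives the uniqueness theorem of \cite{Ta}. It
concerns the weak form of \eqref{IE}, which requires that, for almost
every $t>0$,
\begin{equation}\label{weak}
(v(t),\varphi)=\int_0^t\Big\{\big(Q(v)(s),\nabla T(t,s)^*\varphi\big)
+\big(H(s),T(t,s)^*\varphi\big)\Big\}\,ds
\qquad(\varphi\in C^\infty_{0,\sigma}).
\end{equation}

\begin{thm}\label{uni}
Assume \eqref{psi} and $|a|\leq\eta$, with $\eta$ as in Proposition
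\ref{galdi}. Let $q\in(3,\infty)$. Then \eqref{weak} has at most one
solution
$v\in L^\infty_{\rm loc}([0,\infty);L^{3,\infty}_\sigma)\cap
L^\infty_{\rm loc}((0,\infty);L^q_\sigma)$
with $\|v(t)\|_{3,\infty}\to0$ as $t\to0$.
\end{thm}

\begin{rmk}
This is \cite[Theorem 2.3]{Ta}, except that $a$ need only be small
enough for $u_s$ to be available. It shows that our solution coincides
with Takahashi's. It plays no part in the proof of Theorem \ref{main}.
\end{rmk}

\section{Preliminary results}

We state the two quoted results and then prove two elementary lemmas.

\begin{prop}[\cite{Ga}]\label{galdi}
There are $\eta\in(0,1]$ and $C>0$, depending only on $D$, such that
for $|a|\leq\eta$ problem \eqref{sta} has a unique smooth solution with
\[
(1+|x|)|u_s(x)|+(1+|x|)^2\big(|\nabla u_s(x)|+|p_s(x)|\big)\leq C|a|
\qquad(x\in D).
\]
\end{prop}

We assume $|a|\leq\eta$ throughout. By this proposition and
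\eqref{psi},
\begin{equation}\label{H}
|H(x,t)|\leq C\eps(1+|x|)^{-1},\qquad H(x,t)=0\quad\text{for }t\geq1.
\end{equation}

The linear part of \eqref{NS} is $\partial_tu+L(t)u=0$, where
\[
L(t)u=-P\big[\Delta u+(\psi(t)\omega_0\times x)\cdot\nabla u
-\psi(t)\omega_0\times u\big],\qquad u|_{\partial D}=0.
\]
Its evolution operator was constructed by Hansel and Rhandi \cite{HR},
and the estimates uniform in time are due to Hishida \cite{Hi18,Hi20}.
The following is contained in
\cite[Section 2, in particular Propositions 2.1, 2.2 and Theorem
2.1]{Hi20}. Those results apply because the supremum and the
$\frac12$-H\"older seminorm of $\psi\omega_0$ add up to at most $\eps$.

\begin{prop}[\cite{HR,Hi18,Hi20}]\label{evo}
Assume \eqref{psi} and $\eps\leq m$. For $1<\rho<\infty$, the family
$L(t)$ generates bounded operators $T(t,s)$, $t\geq s\geq0$, on
$L^\rho_\sigma$. They are independent of $\rho$, strongly continuous in
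$(t,s)$, and satisfy $T(t,\tau)T(\tau,s)=T(t,s)$ and $T(s,s)=I$. For
$\varphi\in C^\infty_{0,\sigma}$, the field $T(t,s)^*\varphi$ solves
the backward adjoint problem, and in particular vanishes on
$\partial D$. Let $\rho\leq r\leq\infty$, $0<\T<\infty$ and
$\kappa=\frac32(\frac1\rho-\frac1r)$. Then, for $t>s\geq0$ and
$f\in L^\rho$,
\begin{align}
\|T(t,s)Pf\|_r&\leq C(t-s)^{-\kappa}\|f\|_\rho,\label{T0}\\
\|\nabla T(t,s)Pf\|_r&\leq C(t-s)^{-\kappa-\frac12}\|f\|_\rho
&&\text{if $r<\infty$ and $t-s\leq\T$},\label{T1}\\
\|\nabla T(t,s)^*Pf\|_\rho&\leq C(t-s)^{-\frac12}\|f\|_\rho
&&\text{if $\rho<3$ or $t-s\leq\T$}.\label{T2}
\end{align}
The constants depend only on $m,\rho,r,D$, and on $\T$ when the
condition $t-s\leq\T$ is used.
\end{prop}

Let $K(t,s):L^\rho\to L^\rho_\sigma$ be the adjoint of the operator
$\nabla T(t,s)^*P$ on $L^{\rho'}$, so that
\[
(K(t,s)F,\varphi)=(F,\nabla T(t,s)^*P\varphi).
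\]
It does not depend on $\rho$. The next lemma is known (compare
\cite[Proposition 3.3]{GH21}), and we include its short proof.

\begin{lem}\label{comp}
In the setting of Proposition \ref{evo}, the following hold.
\begin{enumerate}
\item We have $K(t,s)F=-T(t,s)P\dv F$ for $F\in W^{1,\rho}$. For
$F\in L^\rho$,
\begin{equation}\label{K}
\|K(t,s)F\|_r\leq C(t-s)^{-\kappa-\frac12}\|F\|_\rho
\qquad\text{if $\rho>3/2$ or $t-s\leq\T$}.
\end{equation}
\item In \eqref{T0}, \eqref{T1} and \eqref{K}, the norm of $L^\rho$ may
be replaced by that of $L^{\rho,\infty}$, on the right-hand side if
$\rho<r$ and on both sides if $\rho=r$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\varphi\in C^\infty_{0,\sigma}$ we have
$T(t,s)^*\varphi\in W^{1,\rho'}_0$, so the identity follows by
integration by parts. For $r=\rho$, estimate \eqref{K} is the dual of
\eqref{T2} with exponent $\rho'$. For $r>\rho$, write
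$K(t,s)=T(t,\tau)K(\tau,s)$ with $\tau=(t+s)/2$ and use \eqref{T0}.

For the second assertion, interpolate by \eqref{int} between exponents
$\rho_0<\rho<\rho_1$ close to $\rho$. If $\rho<r$, keep the target
$L^r$ fixed and note that $\kappa$ is affine in $1/\rho$. If $\rho=r$,
take the targets $L^{\rho_0}$ and $L^{\rho_1}$.
\end{proof}

We use Meyer's device \cite{Me} in the following form.

\begin{lem}\label{cut}
Let $1\leq k<r<\infty$ and $A>0$. Suppose that for every $\lambda>0$
the function $w$ can be written as $w_1+w_2$ with
\[
\|w_1\|_k\leq A\lambda^{\frac32(\frac1k-\frac1r)},\qquad
\|w_2\|_\infty\leq A\lambda^{-\frac3{2r}}.
\]
Then $\|w\|_{r,\infty}\leq C(r)A$.
\end{lem}

\begin{proof}
Given $\ell>0$, choose $\lambda$ with $A\lambda^{-3/(2r)}=\ell$. Then
\[
\ell^r|\{|w|>2\ell\}|\leq\ell^r|\{|w_1|>\ell\}|
\leq\ell^{r-k}\|w_1\|_k^k\leq A^r.\qedhere
\]
\end{proof}

\section{Proof of the main theorems}

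We begin with the estimates of the Duhamel integral. We then prove
Theorem \ref{uni}, construct the solution, and read off the assertions
of Theorem \ref{main}. Except in the proof of Theorem \ref{uni}, we
assume $\eps\leq\eta$ and take $m=1$, so that the constants do not
depend on $a$ or $\psi$.

Fix $q\in(3,\infty)$ and define $\gamma\in(0,\frac12)$ and
$q_*\in(\frac32,3)$ by
\[
\gamma=\frac12-\frac3{2q},\qquad \frac1{q_*}=\frac13+\frac1q .
\]
Let $E_\rho=L^{\rho,\infty}\cap W^{1,2q}$, with the sum of the two
norms. Since $W^{1,2q}\subset L^\infty$, we have by \eqref{int}
\begin{equation}\label{emb}
E_\rho\subset L^r\qquad(\rho<r\leq\infty).
\end{equation}
For the same reason $W^{1,2q}$ is an algebra. Together with H\"older's
inequality and Proposition \ref{galdi}, this gives
\begin{equation}\label{prod}
\|u\otimes w\|_{E_{q_*}}+\|w\otimes u\|_{E_{q_*}}
\leq C\|u\|_{E_3}\|w\|_{E_q},\qquad \|u_s\|_{E_3}\leq C\eps .
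\end{equation}
We work in the Banach space $X$ of all
$v\in C([0,\infty);L^{2q}_\sigma)$ with
\[
\|v\|_X=\sup_{t\geq0}
\big\{\|v(t)\|_{E_3}+(1+t)^\gamma\|v(t)\|_{E_q}\big\}<\infty .
\]
For a bounded measurable function $f:[0,\infty)\to L^{2q}$, put
\[
Sf(t)=\int_0^tT(t,s)Pf(s)\,ds .
\]
Then $Sf\in C([0,\infty);L^{2q}_\sigma)$, by the strong continuity of
$T(t,s)$ and dominated convergence. The first lemma shows that the
Sobolev part of the norm is controlled by the rest.

\begin{lem}\label{smooth}
For such $f$,
\[
\|Sf\|_X\leq C\sup_{t\geq0}\Big\{\|Sf(t)\|_{3,\infty}
+(1+t)^\gamma\big(\|Sf(t)\|_{q,\infty}+\|f(t)\|_{2q}\big)\Big\}.
\]
\end{lem}

\begin{proof}
With $t_0=\max\{t-1,0\}$ we have
\[
Sf(t)=T(t,t_0)Sf(t_0)+\int_{t_0}^tT(t,s)Pf(s)\,ds .
\]
The first term vanishes unless $t-t_0=1$. We apply \eqref{T0} and
\eqref{T1} to it in the form given by Lemma \ref{comp}, with
$(\rho,r)=(q,2q)$. We apply them to the integrand with $\rho=r=2q$. The
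result is
\[
\|Sf(t)\|_{W^{1,2q}}\leq C\|Sf(t_0)\|_{q,\infty}
+C\int_{t_0}^t(t-s)^{-\frac12}\|f(s)\|_{2q}\,ds .
\]
Since $1+t\leq2(1+s)$ for $t_0\leq s\leq t$, the lemma follows.
\end{proof}

\begin{lem}\label{key}
\begin{enumerate}
\item Let $F:[0,\infty)\to W^{1,2q}$ be measurable, with
$\|F(s)\|_{E_{q_*}}\leq M(1+s)^{-\gamma}$ for all $s$. Then
$w=S\dv F$ satisfies
\[
\|w\|_X\leq CM,\qquad \|w(t)\|_3\leq CM\min\{t,1\}^\gamma .
\]
\item With a constant $C_0$ depending only on $D$,
\[
\|SH\|_X\leq C\eps,\qquad
\|SH(t)\|_{3,\infty}\leq C_0\eps\min\{t,1\}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
1. We may take $M=1$. Since $3/2<q_*<3$, Lemma \ref{comp} gives
$w(t)=-\int_0^tK(t,s)F(s)\,ds$ and, for all $t>s\geq0$,
\begin{align*}
\|K(t,s)F(s)\|_3&\leq C(t-s)^{\gamma-1}(1+s)^{-\gamma},\\
\|K(t,s)F(s)\|_\infty&\leq C(t-s)^{\gamma-\frac32}(1+s)^{-\gamma}.
\end{align*}
Fix $t,\lambda>0$ and write $w(t)=w_1+w_2$, where $w_1$ is the
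contribution of those $s\in(0,t)$ with $t-s<\lambda$. We substitute
$t-s=(1+t)\sigma$, so that $1+s=(1+t)(1-\sigma)$ and $0<\sigma<1$. Put
$\mu=\min\{\lambda/(1+t),1\}$. As $0<\gamma<1/2$, we obtain
\begin{align*}
\|w_1\|_3&\leq C\int_0^\mu\sigma^{\gamma-1}(1-\sigma)^{-\gamma}\,d\sigma
\leq C(1+t)^{-\gamma}\lambda^\gamma,\\
\|w_2\|_\infty&\leq C(1+t)^{-\frac12}
\int_\mu^1\sigma^{\gamma-\frac32}(1-\sigma)^{-\gamma}\,d\sigma
\leq C(1+t)^{-\gamma}\lambda^{\gamma-\frac12}.
\end{align*}
Indeed, the first integral is at most $C\mu^\gamma$, while the second
is at most $C\mu^{\gamma-1/2}$ and vanishes when $\mu=1$. Lemma
\ref{cut} with $(k,r)=(3,q)$ now yields
\[
\|w(t)\|_{q,\infty}\leq C(1+t)^{-\gamma}.
\]
For $\lambda=t$ we have $w(t)=w_1$, and so
$\|w(t)\|_3\leq C\big(t/(1+t)\big)^\gamma$. Lemma \ref{smooth} then
gives the bound in $X$.

2. By \eqref{H}, $\|H(s)\|_{3,\infty}$ and $\|H(s)\|_{2q}$ are at most
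$C\eps$ and vanish for $s\geq1$. By \eqref{T0} and Lemma \ref{comp},
\[
\|T(t,s)PH(s)\|_{3,\infty}\leq C_0\eps,\qquad
\|T(t,s)PH(s)\|_q\leq C\eps(t-s)^{-\gamma}.
\]
Integration over $0<s<\min\{t,1\}$ gives the stated bound in
$L^{3,\infty}$, as well as $\|SH(t)\|_q\leq C\eps(1+t)^{-\gamma}$. We
conclude by Lemma \ref{smooth} again.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{uni}]
We adapt Meyer's proof \cite{Me} of the uniqueness theorem of Furioli,
Lemari\'e-Rieusset and Terraneo \cite{FLT}. Fix $\T<\infty$. In this
proof the constants may depend on $\T$ and $\eps$, and suprema are
essential suprema.

Let $0\leq t_0<t\leq\T$, and let $F(s)$ be measurable and bounded in
$L^{3/2,\infty}$. By Lemma \ref{comp}, the norm of $K(t,s)$ is at most
$C(t-s)^{-3/4}$ from $L^{3/2,\infty}$ to $L^2_\sigma$, at most
$C(t-s)^{-3/2}$ from $L^{3/2,\infty}$ to $L^\infty$, and at most
$C(t-s)^{-1/2}$ on $L^{3,\infty}$. We cut the integral
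$z=\int_{t_0}^tK(t,s)F(s)\,ds$ at $t-s=\lambda$. The first two bounds
allow us to apply Lemma \ref{cut} with $(k,r)=(2,3)$, and the third can
be integrated directly. Thus $z\in L^{3,\infty}_\sigma$ and
\begin{equation}\label{z}
\|z\|_{3,\infty}\leq C\min\Big\{\sup_{t_0<s<t}\|F(s)\|_{\frac32,\infty},\
(t-t_0)^{\frac12}\sup_{t_0<s<t}\|F(s)\|_{3,\infty}\Big\}.
\end{equation}

Let $v_1,v_2$ be two solutions, and put $d=v_1-v_2$ and
$b_j=v_j+\psi u_s$. For every $\beta>0$ there is $N$ such that
$\|b_j1_{\{|b_j|>N\}}\|_{3,\infty}\leq\beta$ almost everywhere on
$(0,\T)$. Near $t=0$ this holds because $\|b_j(t)\|_{3,\infty}\to0$.
Away from $t=0$ it follows from
$\|b_j1_{\{|b_j|>N\}}\|_3^3\leq N^{3-q}\|b_j\|_q^q$.

Suppose that $d=0$ almost everywhere on $(0,t_0)$, which is vacuous for
$t_0=0$. By \eqref{weak} and \eqref{diff}, for almost every
$t\in(t_0,\T)$ we have $d(t)=z$ with $F=d\otimes b_1+b_2\otimes d$. We
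use the first bound in \eqref{z} for the part of $b_j$ where $|b_j|>N$,
and the second for the rest. On $I=(t_0,\min\{t_0+h,\T\})$ this gives
\[
\sup_I\|d\|_{3,\infty}\leq C(\beta+Nh^{\frac12})\sup_I\|d\|_{3,\infty}.
\]
Choose $\beta$, and then $h$, so that $C(\beta+Nh^{1/2})<1$. Then $d=0$
on $I$. Since $h$ does not depend on $t_0$, finitely many steps cover
$(0,\T)$.
\end{proof}

We turn to the construction of the solution.

\begin{prop}\label{fix}
There are $C_1$ and $\delta_1\in(0,\eta]$, depending only on $q$ and
$D$, such that for $\eps\leq\delta_1$ equation \eqref{IE} has a
solution $v\in X$ with $\|v\|_X\leq2C_1\eps$.
\end{prop}

\begin{proof}
Every $v\in X$ is weakly continuous, hence measurable, with values in
$W^{1,2q}$. Therefore $Q(v)$ is measurable in this space as well.
Equation \eqref{IE} reads
\[
v=\Phi(v):=SH-S\dv Q(v).
\]
By \eqref{diff} and \eqref{prod}, for $v,w\in X$ and $s\geq0$,
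\begin{equation}\label{Q}
\|Q(v)(s)-Q(w)(s)\|_{E_{q_*}}
\leq C(1+s)^{-\gamma}\big(\eps+\|v\|_X+\|w\|_X\big)\|v-w\|_X .
\end{equation}
Since $Q(0)=0$, Lemma \ref{key} shows that $\Phi$ maps $X$ into itself
and that
\[
\|\Phi(0)\|_X\leq C_1\eps,\qquad
\|\Phi(v)-\Phi(w)\|_X\leq C_1\big(\eps+\|v\|_X+\|w\|_X\big)\|v-w\|_X .
\]
Take $\delta_1\leq\eta$ with $C_1(1+4C_1)\delta_1\leq1/2$. On the
closed ball of radius $2C_1\eps$ about $0$, the map $\Phi$ then has
Lipschitz constant at most $1/2$. It therefore maps this ball into
itself and has a fixed point there.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $v$ be the solution of Proposition \ref{fix}.

\emph{Bounds.} We have $\|v(t)\|_{3,\infty}\leq2C_1\eps$ and
$\|v(t)\|_{E_q}\leq2C_1\eps(1+t)^{-\gamma}$. The first line of (iii)
follows from \eqref{int} with $(r_0,r_1)=(3,q)$, for which
$\theta\gamma=\frac12-\frac3{2r}$. The second line follows from
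\eqref{emb}. Moreover, Lemma \ref{key} and \eqref{Q} with $w=0$ give
\[
\|v(t)\|_{3,\infty}\leq C_0\eps\min\{t,1\}+C_2\eps^2\min\{t,1\}^\gamma,
\]
where $C_2=C_2(q,D)$. With $\delta(q)=\min\{\delta_1,1/C_2\}$, we
obtain the limit in (i) and the bound in (i) with $C=C_0+1$.

\emph{Continuity of $v$.} The function $v=Pv$ is continuous in $L^{2q}$
and, by \eqref{emb}, bounded in $L^k$ for every $k\in(3,\infty]$. By
H\"older's inequality it is continuous in $L^r_\sigma$ for every
$r\in(3,\infty)$. It is bounded in $L^{3,\infty}_\sigma$ and in
$L^\infty$, and test fields are dense in the preduals of these spaces.
Hence it is weak-$*$ continuous in both.

\emph{Continuity of $\nabla v$.} Let $r\in(3,\infty)$ and
$\rho=\min\{r,2q\}$. In the pointwise bound
\[
|Gv|\leq C\big(|v|+|u_s|\big)\big(|\nabla v|+|\nabla u_s|\big),
\]
the second factor is bounded in $L^{2q}$. The first is bounded in $L^k$
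for $\frac1k=\frac1\rho-\frac1{2q}\in[0,\frac13)$. In view of
\eqref{H}, $Gv+H$ is therefore bounded in $L^\rho$, uniformly in time.
By \eqref{IE} and \eqref{T1},
\[
\|\nabla v(t)\|_r\leq C(\T)\int_0^t
(t-s)^{-\frac12-\frac32(\frac1\rho-\frac1r)}\,ds\qquad(0<t\leq\T),
\]
and the exponent exceeds $-1$ because $\rho>3$. So $\nabla v$ is
locally bounded in $L^r$. It is continuous in the sense of
distributions because $v$ is, and hence it is weakly continuous in
$L^r$. This proves (ii) and the theorem.
\end{proof}

\end{document}
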